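\documentclass[aps,twocolumn,floats]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{{\bf A}}
\newcommand{\B}{{\bf B}}
\newcommand{\LL}{{\bf L}}
\begin{document}

\title{Bold Diagrammatic Monte Carlo without Histograms: The Price of the Sign Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a bold diagrammatic Monte Carlo scheme that solves every
nonsingular integral equation $f=b+\A f$ with a bounded kernel,
whatever its signs, spectrum, and number of variables. The scheme
stores no histogram and needs no knowledge of the spectrum. If kernel
evaluations are bounded by $M$ and the resolvent by $\kappa$, we prove
that an error $\varepsilon$ costs $O(M^2\kappa^4/\varepsilon^2)$
evaluations, apart from a factor $\ln^2(2M)$ and an
$\varepsilon$-independent warm-up. We also prove that every algorithm
needs of order $M^2\kappa^4/\varepsilon^2$ evaluations. The main
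ingredient is an unbiased cancellation of signed walkers by a
sequential test. As an application, any nondegenerate solution of a
truncated nonlinear skeleton equation, stable or not, is found from a
nearby guess at cost $O(\varepsilon^{-2})$.
\end{abstract}

\maketitle

Bold diagrammatic Monte Carlo (BMC), introduced by Prokof'ev and
Svistunov \cite{PS}, finds a function from an equation whose diagrams
contain that same function. For a linear equation, $f=b+\A f$, they
showed that feeding back an average of all earlier iterations gives
convergence when the eigenvalues of $\A$ obey ${\rm Re}\,a_\xi<1$.
Other spectra are brought to this form by a tuned quadratic
transformation, or by multiplying the equation by $1-\A^\dagger$.
Their analysis concerns the noise-free recursion. Li and Lu
\cite{LiLu} included noise for a finite Hermitian matrix, taking a
bound on its variance as an assumption. The actual simulation relies
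on a histogram, in whose bins opposite signs cancel, and the number of
bins is exponential in the number of variables. The recent cure for
unstable solutions \cite{Essl,Gievers} diagonalizes the Jacobian, and
so it too requires a table of the unknown function.

Other methods have complementary limitations. Random walks \cite{Ji}
and sparsified iterations \cite{WW} need a contraction property. The
optimal algorithms for smooth kernels \cite{HM} use a grid. The Monte
Carlo Nystr\"om method \cite{FA} needs neither, but its $n$ random
nodes give an error $n^{-1/2}$ for $n^2$ kernel values, which is a cost
$\varepsilon^{-4}$. Quantum-inspired algorithms \cite{BT} apply
polynomials of a dense matrix at a dimension-independent cost, with a
high power of the degree and the fourth power of the Frobenius norm.
That fourth power is necessary if one has to sample the solution
\cite{Chak}.

In this Letter, we give a BMC scheme that needs no contraction, grid,
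or spectral information, and we show that its cost is optimal up to a
logarithmic factor in the high-accuracy regime. The scheme combines a
damped iteration, in which walkers have a finite lifetime, with a
spawning rule that detects cancellation between them. All results are
analytical; no simulations are reported.

Let $\mu$ be a probability measure that we can sample, on an arbitrary
space, and consider
\begin{equation}
f(x)=b(x)+\int K(x,y)f(y)\,d\mu(y)\equiv b+\A f . \label{eq}
\end{equation}
All functions are real and measurable; a complex equation is a real
one on two copies of the space. One {\it evaluation} returns an
independent unbiased estimate $\hat K(x,y)$ or $\hat b(x)$, of modulus
at most $M\ge1$. Exact values are a special case, and sampling the
internal variables of an irreducible diagram is another. The symbols
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mu)$. For a
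signed measure $\nu$ we write $\langle g,\nu\rangle=\int g\,d\nu$,
denote its total variation by $|\nu|$, and identify a function with
the measure having that density. Put $\B=1-\A$ and take any numbers
\begin{equation}
\kappa\ge\max(1,\|\B^{-1}\|),\qquad
\max(1,\|\A\|_{\rm HS})\le H\le M .
\end{equation}
Here $\|\A\|_{\rm HS}^2=\iint K^2d\mu\,d\mu$, so $H=M$ is always
allowed. Since $\A$ is compact, a finite $\kappa$ exists precisely when
no $a_\xi$ equals unity. Below, $C$ and $c$ are positive absolute
constants that may change from line to line, and
$s=1+\|b\|+\|f\|$.

Our main result is the following. {\it The scheme takes $M$, $H$, and
an integer $T$ as its only parameters. It makes at most
$CM^2\ln^2(2M)\,T$ evaluations and returns a finite set of weighted
points $\nu$. If $T\ge CH^2\kappa^2\ln(2H)$, then for every bounded
$g$}
\begin{equation}
\E\,\langle g,\nu-f\rangle^2\le \frac{Cs^2\|h\|^2}{T},\qquad
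\E|\nu|^2\le Cs^2 , \label{main}
\end{equation}
{\it where $h=(\B^\dagger)^{-1}g$.} The choice $g=K(x,\cdot)$ gives
$f(x)-b(x)$ at any point. For $\|b\|,\|g\|\le1$ we have $s\le3\kappa$
and $\|h\|\le\kappa$. Hence $Q=\langle g,f\rangle$ is obtained with
root-mean-square error $\varepsilon$ from
\begin{equation}
N\le CM^2\ln^2(2M)\left[\frac{\kappa^4}{\varepsilon^2}
+H^2\kappa^2\ln(2H)\right] \label{cost}
\end{equation}
evaluations. The converse is this: {\it for $M\ge2$, $\kappa\ge4$, and
$\varepsilon\le\kappa/12$, any algorithm that finds $Q$ to within
$\varepsilon$ with probability $3/4$ on all such problems needs, in the
worst case,}
\begin{equation}
N\ge \frac{M^2\kappa^4}{1536\,\varepsilon^2} \label{lower}
\end{equation}
{\it evaluations. This holds already for $H=1$, and for $H=M$ it holds
even if the evaluations are exact.} Thus (\ref{cost}) is optimal up to
the factor $\ln^2(2M)$ once
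$\varepsilon\lesssim\kappa/(H\sqrt{\ln 2H})$.

We first analyze the iteration without noise. Let $X=(u,w,q)$ be a
triple of functions, let $0<\delta\le1/\kappa$, and set
\begin{equation}
\begin{aligned}
\dot u&=\B^\dagger q-(u-w),\qquad \dot w=u-w,\\
\dot q&=b-\B u-\delta q .
\end{aligned}\label{flow}
\end{equation}
In short, $\dot X=\LL X+\beta$ with $\beta=(0,0,b)$, and the fixed
point is $X_*=(f,f,0)$. The pair $(u,q)$ is the usual primal--dual
oscillator. The function $w$ is a running average of $u$, an auxiliary
variable of the kind studied in Ref.~\cite{YM}. The friction
$\delta q$ will make every mode relax at a rate of order $\delta$,
while the friction $u-w$ will limit the lifetime of walkers.

To prove the first claim we add a cross term to the energy, as in the
theory of hypocoercivity \cite{Villani}. With $u_\pm=u\pm w$, let
\begin{equation}
V(X)=\|X\|^2+\tfrac{\delta}{2}\langle u_+,\B^{-1}q\rangle .
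\end{equation}
Since $\|X\|^2=\frac12\|u_+\|^2+\frac12\|u_-\|^2+\|q\|^2$ and
$\delta\|\B^{-1}\|\le1$, we have
$\frac12\|X\|^2\le V\le\frac32\|X\|^2$. Along $\dot X=\LL X$ one has
$\dot u_+=\B^\dagger q$, and
\begin{align}
\dot V={}&-2\|u_-\|^2-\tfrac{3\delta}{2}\|q\|^2
-\tfrac{\delta}{4}\|u_+\|^2\nonumber\\
&-\tfrac{\delta}{4}\langle u_+,u_-\rangle
-\tfrac{\delta^2}{2}\langle u_+,\B^{-1}q\rangle .
\end{align}
The last two terms are at most
$\delta(\|u_+\|^2/16+\|u_-\|^2/4)$ and
$\delta(\|u_+\|^2/16+\|q\|^2)$, respectively. As $\delta\le1$, it
follows that $\dot V\le-\delta\|X\|^2/4$.

Now take discrete steps $\Phi=1+\gamma\LL$ with $\gamma=c_1\delta/H^2$
and $c_1\le1/192$. Because $\|\LL\|\le\|\B\|+2\le4H$,
\[
V(\Phi X)=V+\gamma\dot V+\gamma^2V(\LL X)
\le V-\tfrac{\gamma\delta}{8}\|X\|^2 ,
\]
and therefore
\begin{equation}
\|\Phi^k\|^2\le3\,(1-\gamma\delta/12)^k . \label{decay}
\end{equation}
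Neither Hermiticity nor the location of the eigenvalues has entered.

For the second claim, split $\LL=\LL_0+\LL_1$, where
\begin{equation}
\LL_0=\begin{pmatrix}-1&1&1\\1&-1&0\\-1&0&-\delta\end{pmatrix},\qquad
\LL_1X=\begin{pmatrix}-\A^\dagger q\\0\\ \A u\end{pmatrix}.
\end{equation}
The characteristic polynomial of $\LL_0$ is
$\lambda^3+(2+\delta)\lambda^2+(1+2\delta)\lambda+1$. Its coefficients
are positive and $(2+\delta)(1+2\delta)>1$, so by the Routh--Hurwitz
criterion its roots have negative real parts for all $\delta\in[0,1]$.
The solution of $\LL_0^T\Pi+\Pi\LL_0=-1$ is then positive definite and
continuous on this closed interval, so $c\le\Pi\le C$. The matrix
$P=1+\gamma\LL_0$ obeys $P^T\Pi P\le\Pi-\gamma+C\gamma^2$. Since
$\gamma\le c_1$, we can fix the absolute constant $c_1$ so small that
\begin{equation}
\|P^k\|\le C(1-c\gamma)^k . \label{life}
\end{equation}
This rate contains no small factor $\delta$.

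The $s$-wave scattering problem of Ref.~\cite{PS} illustrates the
parameters. For $\hbar=m=1$ and a potential $U(r)$ vanishing at $r>1$,
the zero-energy radial function obeys
$\chi(r)=r-2\int\min(r,r')U(r')\chi(r')\,dr'$. Put
$I=2\int r|U|\,dr$, $d\mu=2r|U|\,dr/I$, and $f=\chi/\sqrt r$. This
gives Eq.~(\ref{eq}) with $b=\sqrt r$ and
\[
K(r,r')=-I\,{\rm sgn}\,U(r')\,\min(r,r')/\sqrt{rr'} ,
\]
so $M=\max(1,I)$. The scattering length is
$I\langle\sqrt r\,{\rm sgn}\,U,f\rangle$. For a flat potential of
height $U_0$, the kernel is symmetric, $I=|U_0|$, and
$a_\xi=-8U_0/[\pi^2(2\xi+1)^2]$ with $\xi=0,1,\dots$ Thus $\kappa=1$
for any repulsion. For attraction, the cost (\ref{cost}) is polynomial
in $|U_0|$ and in $\max_\xi|1-a_\xi|^{-1}$, whatever the number of
bound states.

{\it Monte Carlo procedure.} The state $X_k$ after $k$ steps is a list
of walkers with positions $x_j$ and amplitudes
$v_j=(v_j^u,v_j^w,v_j^q)$, so that
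$\langle\phi,X_k\rangle=\sum_j\phi(x_j)\cdot v_j$. Its total weight is
$W_k=\sum_j|v_j|$, and $X_0$ is empty. We set
\begin{equation}
\delta=H\sqrt{\frac{24\ln(2H)}{c_1T}},\qquad
\gamma=\frac{c_1\delta}{H^2},\qquad n=J2^J , \label{par}
\end{equation}
where the integer $J$, with $2^J$ of order $M^2$, is fixed below. The
condition on $T$ in the main result is just $\delta\le1/\kappa$, so
$\kappa$ need not be known.

{\it Probe.} To probe a point $x$, choose a walker $j$ with probability
$|v_j|/W_k$ and return
\begin{equation}
Y=\frac{W_k}{|v_j|}\big(-\hat K(x_j,x)v_j^q,\;0,\;\hat K(x,x_j)v_j^u\big)
+\big(0,0,\hat b(x)\big).
\end{equation}
The first term is omitted if $W_k=0$. Given $X_k$, a probe has mean
$F_k(x)$ and length at most $R_k$, where
\begin{equation}
F_k=\LL_1X_k+\beta,\qquad R_k=M(W_k+1).
\end{equation}

{\it Test.} Let $\bar Y_D$ be the average of the first $D$ of a
sequence of independent probes of $x$, and let $t_D=2R_k\sqrt{J/D}$.
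Define $D_*(x)$ as the first of the numbers $D=1,2,4,\dots,2^{J-1}$ at
which $|\bar Y_D|>2t_D$, or as $2^J$ if there is none. The event
$D_*=D$ is decided by the first $D$ probes.

{\it Spawning.} For each $D=1,2,4,\dots,2^J$, make $n/D$ independent
trials. In a trial, draw $x$ from $\mu$ and probe it $D$ times. If
$D_*\ne D$, discard the point. If $D_*=D$, make $D$ {\it fresh} probes
and create a walker at $x$ whose amplitude is their sum divided by $n$.
Call the resulting batch $Z_k$, and its total weight $|Z_k|$. It costs
at most $2n(J+1)$ probes.

{\it Step and measurement.} Multiply the old amplitudes by $P$ and
append the batch with a factor $\gamma$:
\begin{equation}
X_{k+1}=PX_k+\gamma Z_k . \label{step}
\end{equation}
After $2T$ steps, return $\nu=T^{-1}\sum_{k=T}^{2T-1}u_k$, where $u_k$
is the first component of $X_k$.

Walkers of opposite sign never have to meet. They cancel inside the
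sum over probes, as in the exact cancellation methods of
Refs.~\cite{Arnow,Anderson}, which sum a kernel over the whole
population. Other methods cancel within discrete states or cells
\cite{Booth,Belanger}. The new element here is to stop the sum by a
sequential test \cite{Wald} and to distribute the effort over levels,
in the manner of multilevel Monte Carlo \cite{Heinrich,Giles}. This
keeps the cost linear in $n$ and leads to the following bounds.

{\it Cancellation of signs.} Condition on $X_k$, drop the index $k$,
and put $\sigma=2^{-J/2}R$. We claim that for every bounded vector
function $\phi$,
\begin{gather}
\E\langle\phi,Z\rangle=\langle\phi,F\rangle,\qquad
{\rm Var}\,\langle\phi,Z\rangle\le76\,\sigma^2\|\phi\|^2 ,
\label{white}\\
(\E|Z|^2)^{1/2}\le\tfrac32\|F\|+24\,\sigma . \label{weight}
\end{gather}
The point of (\ref{weight}) is that $F$ is the flux {\it after}
cancellation. The bound $R$ on the uncancelled flux enters only with
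the small factor $2^{-J/2}$.

The fresh probes are independent of the test. Level $D$ therefore
contributes $\int\Pr(D_*=D)\,\phi\cdot F\,d\mu$ to the mean, and
summing over $D$ gives the first equality. An accepted amplitude has
mean square at most $(D^2|F|^2+DR^2)/n^2$. Adding the second moments
of the independent trials, we get
\begin{equation}
{\rm Var}\,\langle\phi,Z\rangle\le\frac1n\int|\phi|^2
\big(|F|^2\,\E D_*+R^2\big)\,d\mu . \label{var}
\end{equation}
The same bound with $|\phi|=1$ holds for ${\rm Var}\,|Z|$.

Hoeffding's inequality \cite{Hoeffding} says that the average of $D$
independent variables in $[-R,R]$ deviates from its mean by $t$ or
more with probability at most $2e^{-Dt^2/(2R^2)}$. Applied to the two
nonzero components of $Y$, it gives
\begin{equation}
\Pr(|\bar Y_D-F|\ge t_D)\le4e^{-J}. \label{hoeff}
\end{equation}
This shows that the test rarely stops late. If $F(x)\ne0$, let $D_0$
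be the smallest power of two with $|F|\ge3t_{D_0}$. Then
$D_0\le72JR^2/|F|^2$, and $\Pr(D_*>D_0)\le4e^{-J}$. Hence
\[
|F|^2\,\E D_*\le72JR^2+4(2/e)^JR^2\le75JR^2 ,
\]
and (\ref{var}) gives (\ref{white}).

The test also rarely stops early. If $D<2^J$ and $|F|\le t_D$, then
$\Pr(D_*=D)\le4e^{-J}$ by (\ref{hoeff}). If $|F|>t_D$, then
$R/\sqrt D\le|F|/2$. Including the top level, we find
\[
\E\frac{R}{\sqrt{D_*}}\le\frac{|F|}{2}+\sigma
+4e^{-J}\sum_D\frac{R}{\sqrt D}\le\frac{|F|}{2}+15\sigma .
\]
The average of $D$ fresh probes has mean length at most
$|F|+R/\sqrt D$. Thus $\E|Z|\le\frac32\|F\|+15\sigma$. Together with
${\rm Var}\,|Z|\le76\sigma^2$, this proves (\ref{weight}).

{\it Error and cost.} Write $Z_k=F_k+\eta_k$. Equation (\ref{step})
becomes
\begin{equation}
X_{k+1}=\Phi X_k+\gamma\beta+\gamma\eta_k , \label{rec}
\end{equation}
where the $\eta_k$ are martingale differences. All moments exist,
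because each $W_k$ is bounded. The mean state is the noise-free one,
$\bar X_k=(1-\Phi^k)X_*$. The mean flux is
$\bar F_k=\Phi^k\beta-\LL_0\bar X_k$, so (\ref{decay}) gives
\begin{equation}
\|\bar F_k\|\le C(\|b\|+\|f\|). \label{meanflux}
\end{equation}
Define
\[
\omega_k=\max_{j\le k}(\E W_j^2)^{1/2},\qquad
\bar\sigma_k=2^{-J/2}M(\omega_k+1).
\]
We have $X_k-\bar X_k=\gamma\sum_{j<k}\Phi^{k-1-j}\eta_j$. The operator
$\Phi^\dagger$ maps bounded functions to bounded functions, so
(\ref{white}) applies to each $(\Phi^\dagger)^i\phi$. By orthogonality
of the increments and (\ref{decay}),
\begin{align}
\E\langle\phi,X_k-\bar X_k\rangle^2
&\le76\,\bar\sigma_k^2\|\phi\|^2\,\gamma^2\sum_{i\ge0}\|\Phi^i\|^2
\nonumber\\
&\le C\bar\sigma_k^2\|\phi\|^2/H^2 . \label{fluct}
\end{align}
Choose $\phi=(K(x,\cdot),0,0)$ and $\phi=(0,0,K(\cdot,x))$, and
integrate over $x$. Since $\|\A\|_{\rm HS}\le H$, this yields
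\begin{equation}
\E\|F_k-\bar F_k\|^2\le C\bar\sigma_k^2 . \label{fluxfluct}
\end{equation}

We can now bound the population. By (\ref{life}),
\[
W_{k+1}\le C\gamma\sum_{j\le k}(1-c\gamma)^{k-j}|Z_j| .
\]
Minkowski's inequality, together with (\ref{weight}),
(\ref{meanflux}), and (\ref{fluxfluct}), gives
\[
(\E W_{k+1}^2)^{1/2}\le C_1\big[\|b\|+\|f\|+2^{-J/2}M(\omega_k+1)\big].
\]
The absolute constant $C_1\ge1$ does not depend on $J$. We fix $J$ as
the smallest integer with $2^{J/2}\ge2C_1M$. Induction from
$\omega_0=0$ then shows that, for all $k$,
\begin{equation}
\omega_k\le2C_1(\|b\|+\|f\|)+1,\qquad \bar\sigma_k\le s . \label{pop}
\end{equation}
This proves the second inequality in (\ref{main}).

For the first inequality we use the summation identity behind
Polyak--Ruppert averaging \cite{PJ}. The bounded function
\[
\psi=-(\delta\B^{-1}h,\;\delta\B^{-1}h,\;h)
\]
satisfies $\LL^\dagger\psi=(g,0,0)$ and $\|\psi\|^2\le3\|h\|^2$. By
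(\ref{rec}), $X_{k+1}-X_k=\gamma\LL(X_k-X_*)+\gamma\eta_k$. Pairing
this with $\psi$ and summing, we obtain
\begin{equation}
\langle g,\nu-f\rangle=\frac{\langle\psi,X_{2T}-X_T\rangle}{\gamma T}
-\frac1T\sum_{k=T}^{2T-1}\langle\psi,\eta_k\rangle . \label{tele}
\end{equation}
By (\ref{white}) and (\ref{pop}), the second term has mean square at
most $76s^2\|\psi\|^2/T$. For the first term, note that (\ref{par})
gives $\gamma\delta T=24\ln(2H)$. Hence $\|\Phi^k\|^2\le3/(4H^2)$ for
$k\ge T$, and with (\ref{fluct}),
\[
\E\langle\psi,X_k-X_*\rangle^2\le Cs^2\|\psi\|^2/H^2\qquad(k\ge T).
\]
Since $(\gamma T)^2=24c_1T\ln(2H)/H^2$, the first term also has mean
square at most $Cs^2\|\psi\|^2/T$. This proves (\ref{main}). A probe
takes three evaluations, so the total is at most
$12\,n(J+1)T\le CM^2\ln^2(2M)\,T$, as claimed.

The bookkeeping is cheap as well. In the probe and in $W_k$, one may
replace $|v_j|$ by the upper bound that (\ref{life}) gives in terms of
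the walker's age and initial amplitude. The proof is unchanged. All
these bounds decay at the same rate, so their ratios never need
updating, and amplitudes can be computed on demand from a table of
powers of $P$. Choosing a walker is then a binary search, and the
overhead is $O(\ln N)$ arithmetic operations per evaluation.

{\it Lower bound.} We use the standard two-point argument
\cite{Tsybakov}. Let $b=g=1$, $Q_0=\kappa/2$, and
$Q_1=\kappa/2-3\varepsilon\ge\kappa/4$. Consider the two constant
kernels $K=\lambda_i=1-1/Q_i\in[0,1)$. They have $Q=Q_i$,
$\|\B^{-1}\|\le\kappa/2$, and $\|\A\|_{\rm HS}\le1$, and
$0<\lambda_0-\lambda_1\le24\varepsilon/\kappa^2$. Let an evaluation
return $\pm M$ with probabilities $(1\pm\lambda_i/M)/2$, which lie in
$[1/4,3/4]$. The relative entropy between the two laws of one
evaluation is at most their $\chi^2$ divergence, and hence at most
\[
\frac{16}{3}\left(\frac{\lambda_0-\lambda_1}{2M}\right)^2
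\le\frac{768\,\varepsilon^2}{M^2\kappa^4}.
\]
By the chain rule, $N$ adaptively chosen evaluations give at most $N$
times this amount. A successful algorithm tells the two cases apart
with probability $3/4$, so the total variation distance between its
two laws is at least $1/2$. Pinsker's inequality then requires a
relative entropy of at least $1/2$, which proves (\ref{lower}).

For exact evaluations, let $\mu$ be uniform on $m$ points, and draw
each value $K(x,y)=\pm M$ once and for all from the same law. Repeated
evaluations now reveal nothing new, so the entropy bound still holds.
The matrix $\Delta=\A-\E\A$ has independent centered entries bounded
by $2M/m$. At most $2m^3$ terms of ${\rm Tr}(\Delta^T\Delta)^2$ have a
nonzero mean, so $\E\|\Delta\|^4\le32M^4/m$. With probability tending
to one as $m\to\infty$, we thus have $\|\B^{-1}\|\le\kappa$ and
$|Q-Q_i|\le\varepsilon/4$. The algorithm again tells the cases apart,
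with probability $3/4-o(1)$, and (\ref{lower}) follows.

{\it Skeleton equations.} Diagrams with several bold lines lead to
\begin{equation}
f={\cal F}(f)\equiv\sum_{m=0}^pK_m[f,\dots,f], \label{nonlin}
\end{equation}
where $K_m[\nu_1,\dots,\nu_m](x)$ is the integral of
$K_m(x;y_1,\dots,y_m)$ against $d\nu_1(y_1)\cdots d\nu_m(y_m)$. Each
kernel again has unbiased evaluations bounded by $M$.

An example is the Dyson equation of the Hubbard model on a finite
periodic lattice at finite temperature, with the skeleton self-energy
truncated at any order. Translation invariance puts it in the form
\[
G(z)=G_0(z)+\int G_0(z-z_y)f(y)\,d\mu(y),
\]
with $f(y)=\Gamma(y)\prod_lG(z_{y,l})$. Here $z$ is a space-time point,
$y$ lists the topology and the vertex coordinates of a diagram, $l$
runs over its bold lines, and $G_0$ and $\Gamma$ are bounded.
Substituting the first relation into the second gives (\ref{nonlin}).

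Let $f_*$ be a solution of (\ref{nonlin}) with
$\|[1-{\cal F}'(f_*)]^{-1}\|\le\kappa$. It may be unstable under every
damped iteration. We show that {\it for any $\ell\ge1$ there are
numbers $\rho,C'>0$, depending only on $p,M,\kappa,\ell$, with the
following property. Given a function $f_0$ with $|f_0|\le\ell$ and
$\|f_0-f_*\|\le\rho$, and given $0<\varepsilon<1$, at most
$C'/\varepsilon^2$ evaluations produce a measure $\nu$ such that, for
each bounded $g$, $|\langle g,\nu-f_*\rangle|\le\varepsilon\|g\|$ with
probability at least $3/4$.} In the proof, $C'$ denotes any constant
with this dependence.

Put $\A={\cal F}'(f_0)$. Its kernel is evaluated by drawing the
remaining $y$'s from $\mu$, with a bound $M'=M\sum_mm\ell^{m-1}$. The
derivative ${\cal F}'$ is Lipschitz on the ball $\|f\|\le\ell+2$. Hence,
for a sufficiently small $\rho\le1$, we have $\|\B^{-1}\|\le2\kappa$,
and the map $\Psi(f)=\B^{-1}[{\cal F}(f)-\A f]$ obeys
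\begin{equation}
\|\Psi(f)-f_*\|\le\tfrac14\|f-f_*\|\quad\text{if }\|f-f_*\|\le\rho .
\label{chord}
\end{equation}
Let $S\ge0$ be the smallest integer with $2^{-S}\rho\le\varepsilon/2$,
and let $\Lambda$ be a large integer. At stage $i=0,\dots,S$ we apply
the linear scheme to $f_i=b_i+\A f_i$ with $T_i=\Lambda2^{S+i}$,
starting from $b_0=f_0-\A f_0$. We make $p$ independent runs, obtain
$\nu_1,\dots,\nu_p$, and define
\begin{equation}
b_{i+1}=\sum_mK_m[\nu_1,\dots,\nu_m]-\A\nu_1 .
\end{equation}

As long as $\|f_i-f_*\|\le\rho$, the parameter $s$ is at most
$s_0=1+(2+M')(\ell+2)$. By (\ref{main}), a run then has
$|\nu|\le W_*=Cs_0$ with probability at least $1/2$. We repeat any run
that violates this bound, allowing $S-i+\Lambda$ attempts. Picking
walkers in proportion to their weights evaluates $b_{i+1}$ with a bound
$M\sum_mW_*^m+M'W_*$. All stages use one common bound, covering $\A$
and every $b_i$, in place of $M$ and $H$. There is no circularity,
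because $s_0$ and $W_*$ do not depend on that bound. For large
$\Lambda$, every $T_i$ meets the condition of the main result.

Conditioning on acceptance at most doubles the mean square error, so
$\E\langle\phi,\nu_l-f_i\rangle^2\le C'\|\phi\|^2/T_i$. The difference
$K_m[\nu_1,\dots,\nu_m]-K_m[f_i,\dots,f_i]$ is a sum of $m$ terms
\[
K_m[f_i,\dots,f_i,\nu_l-f_i,\nu_{l+1},\dots,\nu_m].
\]
At fixed $x$, each term equals $\langle\phi,\nu_l-f_i\rangle$ for a
function $|\phi|\le C'$ that is independent of $\nu_l$. The same is
true of $\A(\nu_1-f_i)$. Therefore, given the earlier stages,
\[
\E\|f_{i+1}-\Psi(f_i)\|^2\le C'/T_i .
\]
By (\ref{chord}) and Chebyshev's inequality, the property
$\|f_i-f_*\|\le2^{-i}\rho$ passes from $i$ to $i+1$, except with
probability $C'4^i/T_i=C'2^{i-S}/\Lambda$. We return the measure
$\nu_1$ of stage $S$. It satisfies
$|\langle g,\nu_1-f_S\rangle|\le\varepsilon\|g\|/2$, except with
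probability $C'/(T_S\varepsilon^2)\le C'/\Lambda$. Including the chance
of running out of attempts, the total failure probability is at most
$C'/\Lambda+2p\,2^{-\Lambda}$, which is below $1/4$ for large
$\Lambda$. The cost is at most
$C'\sum_i(S-i+\Lambda)2^{S+i}\le C'4^S\le C'/\varepsilon^2$. This
completes the proof.

{\it Conclusions and outlook.} For bounded kernels, we have settled two
questions raised in Ref.~\cite{PS}, the convergence of the stochastic
process and its data structure. The condition ${\rm Re}\,a_\xi<1$ is
replaced by $a_\xi\ne1$, and the histogram by a list of walkers whose
total weight stays bounded in mean square. In a bare series, the
variance of the $k$th order can be as large as $M^{2k}$. At high
accuracy, the bold scheme pays the factor $M^2$ only once, and
Eq.~(\ref{lower}) shows that no method can avoid paying it.

Several questions remain. We have not shown that the factor
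$\ln^2(2M)$ or the warm-up term in (\ref{cost}) is necessary, and the
absolute constants have not been optimized. Unbounded kernels are not
covered. In many-body applications, $M$ grows with the volume and with
the truncation order. Finally, the nonlinear result is local and
concerns a fixed order. Whether the skeleton series converges to the
physical solution as the order increases is a separate matter
\cite{Kozik}.

\end{document}
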